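\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\As}[1]{\textup{($\mathbb A$#1)}}
\newcommand{\Pab}{P^n_{\mathrm{ab}}}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title{Stationary Distribution Convergence, and Its Failure, for Queueing Networks with Abandonment in Heavy Traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Lee, Ward and Ye \cite{LWY} proved that the scaled stationary offered waiting time of the $GI/GI/1+GI$ queue converges in heavy traffic to the stationary law of a reflected Ornstein--Uhlenbeck (ROU) process. We study the same question for multiclass networks with feedback and general patience times. Under the Bramson--Williams conditions and finite second moments, we prove an ROU process limit. When its noiseless version is stable, the stationary distributions converge if and only if the abandonment probability tends to zero. We verify this criterion for generalized Jackson networks, for FIFO networks that are feedforward or of Kelly type with station-dependent patience, and for every Bramson--Williams network with a common exponential patience law. The criterion can also fail. We construct a three-station FIFO network with load $1-n^{-1/2}$ that has a product form and holds about $3\sqrt n$ customers when nobody abandons. With abandonment its ROU limit is ergodic, and yet its stationary population is of order $n$.
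\end{abstract}

\noindent{\it Keywords: Customer Abandonment; Multiclass Queueing Networks; Heavy Traffic; Interchange of Limits; Metastability}

\section{Introduction}

Ward and Glynn \cite{WG} showed that a critically loaded single server queue with impatient customers behaves like a reflected Ornstein--Uhlenbeck (ROU) process. The patience distribution enters their approximation only through its derivative at zero. In applications one mostly uses the stationary law of the ROU process, and a process-level limit does not justify that use. Lee, Ward and Ye \cite{LWY} supplied the justification for the $GI/GI/1+GI$ queue, and extended it to other patience scalings in \cite{LWY2}. Related steady-state results cover the $M/GI/1+GI$ queue \cite{HG}, a many-server queue \cite{DDG} and parallel queues \cite{JZM}. In all of these models a customer queues once. We ask whether the approximation is valid in steady state when customers move through a network.

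Process limits with abandonment are known for generalized Jackson networks (Reed and Ward \cite{RW}, Huang and Zhang \cite{HZ}) and for feedforward multiclass FIFO networks (Katsuda \cite{Kat}). We know of no steady-state limit theorem for either class, and of no process limit for general multiclass networks with feedback. One might expect the steady-state question to be easy when the loads are below one. Abandonment only removes work, and a single queue with abandonment is dominated by the same queue without it. This expectation turns out to be wrong. {\em Our main contribution is a necessary and sufficient condition for stationary distribution convergence in multiclass networks with abandonment, its verification for the standard families of networks, and an example in which it fails because abandonment raises the stationary population from order $\sqrt n$ to order $n$.} In particular, the behavior of the patience distributions near zero does not determine even the order of magnitude of the steady state of a network.

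Without abandonment, stationary distribution convergence was proved for generalized Jackson networks in \cite{GZ,BL}, and for multiclass networks under various conditions in \cite{Gur,YY,BDM}. The interchange-of-limits proofs in this literature bound the return from \emph{all} large states by means of a scale-invariant deterministic model. Abandonment destroys this invariance. With patience times of order $n$, states of size $\sqrt n$, states of size $n$, and the states in between follow three different dynamics. We treat the intermediate range on its own, and show that it carries no stationary mass, whatever happens at size $n$.

Several of our tools come from earlier work. The pathwise analysis uses the hydrodynamic method of Bramson \cite{B98} and the oscillation inequality of \cite{BE,W98a}, so it needs no Lipschitz regulator mapping. The use of that method at scales above the diffusion scale follows \cite{YY,LWY}. The asymptotic relation between abandonment and queue length is in the spirit of \cite{DH,HZ}. At size $n$ we modify Bramson's entropy function \cite{B96}.

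The counterexample rests on an outward spiral along the boundary of a three-dimensional orthant. Such spirals were found for constant drifts by Bernard and El Kharroubi \cite{BE}; here the spiral is produced by the abandonment. Two other negative results should be mentioned, both for many-server systems under fluid scaling. Kang and Ramanan \cite{KR} show that limits need not commute when the fluid model has several invariant states. Perry and Whitt \cite{PW} exhibit oscillations caused by a switching control. Our network has no control, and its diffusion limit is ergodic.

Section \ref{s:model} describes the model, and Section \ref{s:results} states the results. Section \ref{s:tail} establishes a tail estimate that is uniform in $n$. The convergence and non-convergence theorems are proved in Section \ref{s:main}, and the supporting lemmas in Section \ref{s:lemmas}. The Appendix treats the process limit and the existence of stationary distributions.

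\medskip
\noindent{\bf Notation and Terminology.} A prime denotes transposition, $e$ is a vector of ones, $e_j$ is a unit vector, and $|x|\equiv\sum_i|x_i|$. For a function $f$, let $\|f\|_t\equiv\sup_{s\le t}|f(s)|$ and $\Osc(f,I)\equiv\sup_{s,t\in I}|f(t)-f(s)|$. A dot denotes a time derivative, and statements about derivatives hold almost everywhere. We write $\bar F\equiv1-F$, ``u.o.c.'' for uniform convergence on compact sets, and $\Ra$ for weak convergence. The letter $c$ denotes positive constants that do not depend on $n$ and may change from line to line.

\section{The Model and Known Results}\label{s:model}

There are $J$ single server stations and $K$ customer classes. We write $k\in j$ if class $k$ is served at station $j$, and set $C_{jk}\equiv\one_{\{k\in j\}}$. The primitives are independent i.i.d.\ sequences $u_k(i)$ (for the classes with external arrivals), $v_k(i)$, $d_k(i)$ and $\phi_k(i)$, $i\ge1$. The variables $u_k$ and $v_k$ are positive with mean one, and $d_k$ has distribution function $F_k$. The routing vector $\phi_k$ equals $e_l$ with probability $P_{kl}$ and is $0$ otherwise. The matrix $P$ has spectral radius less than one.

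In the $n$-th network, class $k$ has external interarrival times $u_k(i)/\alpha^n_k$. The $i$-th class $k$ service begun after time $0$ requires $m^n_kv_k(i)$ units of effort, and the $i$-th completion is routed by $\phi_k(i)$. The $i$-th customer to enter class $k$ after time $0$ has patience time $nd_k(i)$. This customer leaves the network unless its service in class $k$ begins in less than that time. Speeding up time by the factor $n$ gives the scaling of \cite{WG,LWY}.

The service discipline is FIFO, preemptive-resume static buffer priority (SBP), or head-of-the-line proportional processor sharing (HLPPS). Under HLPPS a server divides its effort among its classes in proportion to their populations. Under all three, only the oldest customer of a class can be served, and a server idles only when its station is empty.

The state lists the customers in the order in which they entered their present classes, with their classes and elapsed times. It also records the residual interarrival times and the remaining requirements of the services already begun. This defines a Markov process. At any time, the primitives not yet used are independent of the past and have their original law.

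Let $Z^n_k(t)$ be the class $k$ population. Let $E_k(t)$, $A_k(t)$, $D_k(t)$ and $G_k(t)$ count the external arrivals, all entrances, service completions and abandonments of class $k$ in $(0,t]$. Let $B_k(t)$ be the effort given to class $k$ and $Y_j(t)$ the idle time of server $j$. We usually omit the superscript $n$ on these processes. Put
\[
Q\equiv(I-P')^{-1},\quad M^n\equiv\diag(m^n),\quad \lambda^n\equiv Q\alpha^n,\quad \rho^n\equiv CM^n\lambda^n,\quad H^n\equiv CM^nQ .
\]
The same symbols without $n$ denote the limits. We assume:
\begin{enumerate}
\item[\As1] For some $p\in[2,\infty)$, all $u_k$ and $v_k$ have finite $p$-th moments. Also $\E d_k<\infty$, $F_k(0)=0$ and $\gamma_k\equiv F_k'(0)\in(0,\infty)$.
\item[\As2] $\alpha^n\to\alpha$, $m^n\to m>0$, $\lambda>0$, and $\sqrt n(\rho^n-e)\to\theta\in\R^J$. Classes with external arrivals have $\alpha_k>0$. The following matrix is positive definite:
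\[
\Sigma\equiv H\Big(\diag(\alpha_k\var u_k)+\sum_k\lambda_k\cov(\phi_k)\Big)H'+C\diag(\lambda_km_k^2\var v_k)C' .
\]
\end{enumerate}
No sign is imposed on $\theta$. We set $\Gamma\equiv\diag(\gamma_k)$.

\medskip
\noindent{\bf The Bramson--Williams Conditions.}
A \emph{fluid solution} of the critical network without abandonment is a continuous solution of
\begin{equation}\label{fluid}
\bar A=\alpha t+P'\bar D,\qquad M\bar D=\bar B,\qquad C\bar B+\bar Y=et,\qquad \bar Z=\bar Z(0)+\bar A-\bar D\ge0 .
\end{equation}
Here $\bar B$ and $\bar Y$ are nondecreasing from $0$, and $\bar Y_j$ increases only when $\bar W_j=0$, where $\bar W\equiv CM\bar Z$. For $k\in j$, the discipline adds one more requirement:
\begin{itemize}
\item FIFO: $\bar D_k(t+\bar W_j(t))=\bar Z_k(0)+\bar A_k(t)$.
\item SBP: the classes at $j$ with priority at least that of $k$ receive effort at total rate one whenever they hold fluid.
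\item HLPPS: class $k$ receives effort at rate $\bar Z_k/\sum_{l\in j}\bar Z_l$ whenever $\bar W_j>0$.
\end{itemize}
The heavy traffic theory of Bramson \cite{B98} and Williams \cite{W98b} rests on the next assumption, which does not involve abandonment.
\begin{enumerate}
\item[\As3] There are a $K\times J$ matrix $\Delta\ge0$ with $CM\Delta=I$ and a bounded function $h(t)\to0$ with the following property. For each fluid solution with $|\bar Z(0)|\le1$ there is a $w$ such that $|\bar Z(t)-\Delta w|\le h(t)$ for all $t$. Moreover, $R\equiv(H\Delta)^{-1}$ exists and is completely-$\mathcal S$, that is, each principal submatrix maps some positive vector to a positive vector.
\end{enumerate}
It holds for FIFO networks of \emph{Kelly type}, in which $m_k$ depends only on the station, with $\Delta_{kj}=\lambda_k\one_{\{k\in j\}}$, and for all HLPPS networks \cite{B98,W98b}. It also holds for re-entrant lines under first-buffer-first-served and last-buffer-first-served priorities \cite{BD}. Fluid solutions are preserved when time and space are scaled by the same factor. Hence \As3 gives a constant $b_0\ge1$ such that, for all $z>0$,
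\begin{equation}\label{attract}
|\bar Z(0)|\le z\quad\text{implies}\quad |\bar Z(t)|\le b_0z\ \text{ and }\ |\bar Z(t)-\Delta\bar W(t)|\le b_0z\,h(t/z).
\end{equation}

\noindent{\bf The Reflected Equation.}
Let $g:\R^J_+\to\R^K$ be Lipschitz with $g(0)=0$, and let $\zeta$ be a continuous path with $\zeta(0)=0$. Consider
\begin{equation}\label{RE}
w(t)=w(0)+R\Big(\zeta(t)-H\int_0^tg(w(s))\,ds+y(t)\Big)\ge0,
\end{equation}
where $y$ is continuous and nondecreasing from $0$, and $y_j$ increases only when $w_j=0$. Solutions need not be unique. We use instead the \emph{oscillation inequality} \cite[Theorem 5.1]{W98a}: if $w=x+Ry\ge0$ with $x$ c\`adl\`ag and $y$ as above, then $\Osc(w,I)+\Osc(y,I)\le c\Osc(x,I)$ on every interval $I$, with $c$ depending only on $R$. By Gronwall's inequality, every solution of \eqref{RE} satisfies
\begin{equation}\label{gron}
\|w\|_t\le ce^{ct}\big(|w(0)|+\|\zeta\|_t\big).
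\end{equation}
It also follows that if $\zeta_i\to\zeta$ u.o.c.\ and the $w_i(0)$ are bounded, then any corresponding solutions $w_i$ have a subsequence that converges u.o.c.\ to a solution for $\zeta$.

An \emph{ROU process} $W$ is an adapted solution of \eqref{RE} with $g(w)=\Gamma\Delta w$ and $\zeta(t)=\theta t+\xi(t)$, where $\xi$ is a Brownian motion with covariance $\Sigma$ in the underlying filtration. Our stability assumption is the analogue of the Dupuis--Williams condition \cite{DW}.
\begin{enumerate}
\item[\As4] Every solution of \eqref{RE} with $g(w)=\Gamma\Delta w$ and $\zeta=0$ tends to $0$.
\end{enumerate}

\begin{remark}\label{r:A4}
Given \As3, assumption \As4 holds if all $\gamma_k$ equal one number $\gamma$. Indeed, then $e^{\gamma t}w(t)=w(0)+R\int_0^te^{\gamma s}dy(s)$, which is constant by the oscillation inequality. It also holds if no principal minor of $R$ vanishes and $\Gamma\Delta=\Delta\Gamma_0$ for a diagonal matrix $\Gamma_0$, as when $\gamma_k$ depends only on the station. In that case solutions are locally Lipschitz, and $R\dot y=\dot w+\Gamma_0w$ vanishes on the coordinates where $\dot y_j>0$. This forces $\dot y=0$, so $w(t)=e^{-\Gamma_0t}w(0)$.
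\end{remark}

\section{Existence, Convergence and Non-convergence Results}\label{s:results}

We begin with the order of limits in which $n\to\infty$ comes first. Let $\chi^n(t)$ be the total amount of the residual interarrival and service times of the initial state that has been used up by time $t$.

\begin{proposition}\label{p:process}
Assume \As1--\As3.
\begin{enumerate}
\item[(a)] For each initial law, the ROU process exists and is unique in law. Under \As4 it has a unique stationary law, that of $W(\infty)$ say. This law has all moments, and $W(t)\Ra W(\infty)$ from every starting point.
\item[(b)] Suppose $Z^n(0)/\sqrt n$ is tight and $\chi^n(nt)/\sqrt n\Ra0$ for each $t$. Then $Z^n(n\,\cdot)/\sqrt n$ is tight on compact subintervals of $(0,\infty)$, and every limit point is $\Delta W$ for an ROU process $W$. If $Z^n(0)=0$, then $Z^n(n\,\cdot)/\sqrt n\Ra\Delta W$ on $[0,\infty)$, with $W(0)=0$.
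\end{enumerate}
\end{proposition}

The following condition is used only to guarantee that stationary distributions exist.
\begin{enumerate}
\item[\As5] Each $u_k$ has a density that is continuous and positive on some half-line.
\end{enumerate}

\begin{theorem}\label{t:exist}\textsc{(Existence)}
Under \As1, \As2 and \As5, each network has a unique stationary distribution.
\end{theorem}

From now on, $Z^n(\infty)$ denotes the population vector under any stationary distribution of the $n$-th network. Let $a^n_k$ be the stationary abandonment rate of class $k$. Then $\Pab\equiv\sum_ka^n_k/|\alpha^n|$ is the fraction of customers who abandon somewhere in the network.

\begin{theorem}\label{t:crit}\textsc{(Convergence Criterion)}
Assume \As1--\As4.
\begin{enumerate}
\item[(a)] There is a $\delta_0>0$ such that, for every continuous $\psi$ with $|\psi(z)|\le c(1+|z|^{p'})$ for some $p'\in(0,p)$,
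\[
\E\Big[\psi\Big(\frac{Z^n(\infty)}{\sqrt n}\Big);\,|Z^n(\infty)|\le\delta_0n\Big]-\PP\big(|Z^n(\infty)|\le\delta_0n\big)\,\E\psi(\Delta W(\infty))\to0 .
\]
\item[(b)] $Z^n(\infty)/\sqrt n\Ra\Delta W(\infty)$ if and only if $\Pab\to0$.
\end{enumerate}
\end{theorem}

Thus the stationary law has at most two parts. One is described by the ROU process, and the other lives at populations of order $n$. The next theorem gives conditions on the primitives under which the second part is absent.

\begin{theorem}\label{t:conv}\textsc{(Stationary Convergence)}
Assume \As1, \As2 and one of the following.
\begin{enumerate}
\item[(i)] The network is FIFO of Kelly type, and $F_k$ is continuous and depends only on the station. This includes generalized Jackson networks with continuous patience laws.
\item[(ii)] The network is FIFO, customers move only to stations with higher numbers, and each $F_k$ is continuous.
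\item[(iii)] \As3 holds, and all $F_k$ are exponential with the same rate $\gamma$.
\end{enumerate}
Then \As3 and \As4 hold, and we have:
\begin{enumerate}
\item[(a)] \textsc{(Distribution)} $Z^n(\infty)/\sqrt n\Ra\Delta W(\infty)$. Under FIFO, the vector of stationary offered waiting times satisfies $V^n(\infty)/\sqrt n\Ra W(\infty)$.
\item[(b)] \textsc{(Moments)} All moments of $Z^n(\infty)/\sqrt n$ of order less than $p$ converge to those of $\Delta W(\infty)$.
\item[(c)] \textsc{(Abandonment)} $\sqrt n\,\Pab\to\E|\Gamma\Delta W(\infty)|/|\alpha|$.
\end{enumerate}
\end{theorem}

Our last result shows that the second part can carry all of the mass. The example differs from case (i) only in that two patience laws occur at each station.

\begin{theorem}\label{t:fail}\textsc{(Failure of the Limit Interchange)}
There is a sequence of three-station FIFO networks, $n\ge2$, that satisfies \As1--\As5 and has the following properties. Arrivals are Poisson, all service times are exponential with one common mean, and each station has load $1-n^{-1/2}$. The laws $F_k$ have bounded nondecreasing hazard rates and all coincide near zero. For some positive constants $\delta$, $c$ and $c'$,
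\[
\PP\big(|Z^n(\infty)|\le\delta^2n\big)\le ce^{-c'n},\qquad\text{and}\qquad\liminf_{n\to\infty}\Pab>0 .
\]
\end{theorem}

\begin{remark}\textsc{(Impatience Increases Congestion)}
Start the networks of Theorem \ref{t:fail} empty. By Proposition \ref{p:process}, $|Z^n(nt)|/\sqrt n$ has the finite limit $|\Delta W(\infty)|$ when $n\to\infty$ first and $t\to\infty$ second. In the other order it tends to infinity. Without abandonment these are product-form networks \cite{Kel}, with mean population $3(\sqrt n-1)$. If each $F_k$ is replaced by the stochastically larger exponential law that agrees with it near zero, the ROU limit is unchanged and Theorem \ref{t:conv} applies.
\end{remark}

\begin{remark}\textsc{(Scope)}
For $J=K=1$, Theorem \ref{t:conv} gives the queue-length convergence raised in \cite[Remark 1]{LWY}. Unlike \cite{LWY}, it requires a continuous patience law with finite mean. We do not treat hazard rate scaling. The constants in Theorem \ref{t:fail} come from compactness arguments and are not explicit.
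\end{remark}

\section{Uniform Tail Estimates}\label{s:tail}

The key to Theorems \ref{t:crit} and \ref{t:conv} is that the range between $\sqrt n$ and $n$ carries no stationary mass in the limit.

\begin{proposition}\label{p:gap}
Assume \As1--\As4. There are $\delta_0,c>0$ such that, for all $n$ and all $x\ge1$,
\[
\PP\big(x\sqrt n<|Z^n(\infty)|\le\delta_0n\big)\le cx^{-p}.
\]
\end{proposition}

We will show that a population of size $r$, with $\sqrt n\ll r\ll n$, is halved in a time of order $n$ unless the primitives fluctuate by an amount of order $r$. Stationarity then bounds the mass of each dyadic shell separately. No global Lyapunov function is used, and Theorem \ref{t:fail} shows that no uniform global bound is available.

\subsection{Centered Representation and Regular Paths}

Define the noise $N\equiv(\wh E,\wh\Phi,\wh S)$ by
\[
\wh E(t)\equiv E(t)-\alpha^nt,\qquad \wh\Phi\equiv A-E-P'D,\qquad \wh S\equiv M^nD-B,
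\]
and put $\xi^n\equiv H^n(\wh E+\wh\Phi)-C\wh S$. From $Z=Z(0)+A-D-G$ and $CB+Y=et$ we obtain
\begin{align}
D(t)&=\lambda^nt+Q\big(\wh E(t)+\wh\Phi(t)-G(t)-Z(t)+Z(0)\big),\label{flow}\\
H^nZ(t)&=H^nZ(0)+(\rho^n-e)t+\xi^n(t)-H^nG(t)+Y(t).\label{work}
\end{align}
The fluctuations of the patience times are measured by
\[
\Psi_k(t,x)\equiv\sum_{i\le A_k(t)}\big(\one_{\{d_k(i)\le x\}}-F_k(x)\big).
\]
Fix an enumeration $x_1,x_2,\dots$ of the positive rationals. For an integer $q\ge1$ and $r>0$, call a sample path of the $n$-th network \emph{$(q,r)$-regular} if
\[
\|N\|_{qn}\le r/q\qquad\text{and}\qquad\|\Psi_k(\cdot,rx_i/n)\|_{qn}\le r/q\quad\text{for all $k$ and all $i\le q$}.
\]

\begin{lemma}\label{l:reg}\textsc{(Most Paths Are Regular)}
Assume \As1 and \As2, and let the networks be stationary. For $\sqrt n\le r\le n$, a path fails to be $(q,r)$-regular with probability at most $c_q(\sqrt n/r)^p$. Also $\chi^n(nt)/\sqrt n\Ra0$ for each $t$.
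\end{lemma}

The next lemma is deterministic. It places no condition on the order or the remaining patience of the initial customers.

\begin{lemma}\label{l:path}\textsc{(Pathwise Limit)}
Assume \As2 and \As3. There is a constant $b_1$ with the following property. Take a sequence of sample paths and scales $r$, with $n\to\infty$, $r/n\to0$ and $\sqrt n/r\to\kappa\in[0,1]$. The laws $F_k$ may vary along the sequence. Suppose that:
\begin{enumerate}
\item[(H1)] $|Z(0)|\le zr$ for a constant $z>0$.
\item[(H2)] $N(n\,\cdot)/r$ converges u.o.c.\ to a continuous path. Let $\xi$ be the limit of $\xi^n(n\,\cdot)/r$.
\item[(H3)] For rational $x>0$, $\Psi_k(n\,\cdot,rx/n)/r\to0$ u.o.c.\ and $(n/r)F_k(rx/n)\to f_k(x)$, where $f_k$ is Lipschitz and $f_k(0)=0$.
\end{enumerate}
Then, along a subsequence, there are times $t_n\to0$ and a solution $w$ of \eqref{RE} with
\[
\zeta(t)=\kappa\theta t+\xi(t),\qquad g_k(w)=\lambda_kf_k\big((\Delta w)_k/\lambda_k\big),
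\]
such that $\|Z\|_{nt_n}\le b_1zr$ and $\sup_{t_n\le t\le T}|Z(nt)/r-\Delta w(t)|\to0$ for every $T$. Moreover $D(nt)/n\to\lambda t$ u.o.c., and every customer present at time $0$ has left its class by time $b_1zr$.
\end{lemma}

In particular $|\Delta w(0)|\le b_1z$, and $w(0)=0$ if $Z(0)/r\to0$. The reason behind the lemma is a separation of time scales. Waiting times are of order $r$, so only a fraction of order $r/n$ of the customers abandon. Over times of order $r$ the network therefore follows the fluid model without abandonment, which pulls it to the range of $\Delta$. Over times of order $n$ the abandonments add up to order $r$ and produce the drift $g$.

The third lemma concerns populations of order $n$. Let $F^I_k(x)\equiv\int_0^x\bar F_k(s)\,ds$.

\begin{lemma}\label{l:big}\textsc{(A Priori Bounds)}
Assume \As1 and \As2.
\begin{enumerate}
\item[(a)] There is an $L_0$ such that $\E\big[((|Z^n(\infty)|-L_0n)^+)^p\big]\le cn^{p/2}$.
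\item[(b)] There are finite measures $\nu^n_k$ on $[0,\infty]$ such that
\[
a^n_k=\int F_k\,d\nu^n_k,\qquad 0\le\E Z^n_k(\infty)-n\int F^I_k\,d\nu^n_k\le1 .
\]
Class $k$ customers who wait longer than $\epsilon n$ enter at rate $\bar F_k(\epsilon)\,\nu^n_k(\epsilon,\infty]$.
\end{enumerate}
\end{lemma}

By \As1, both $F_k(x)$ and $F_k^I(x)$ lie between positive multiples of $\min(x,1)$. Hence part (b) gives
\begin{equation}\label{compare}
c^{-1}\big(\E|Z^n(\infty)|-K\big)\le n\Pab\le c\,\E|Z^n(\infty)| .
\end{equation}

\subsection{Proof of Proposition \ref{p:gap}}

We first make \As4 uniform, by a compactness argument as in \cite{Sto}. The solutions in \As4 are preserved by time shifts, positive multiples and u.o.c.\ limits. There is a $T_0$ such that each of them with $|w(0)|\le1$ has $|w(t)|\le1/2$ at some $t\in[1,T_0]$. Otherwise a limit would have $|w|\ge1/2$ on $[1,\infty)$. Iterating and using \eqref{gron} gives
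\begin{equation}\label{expo}
|w(t)|\le ce^{-t/c}|w(0)| .
\end{equation}
Choose $T$ so that $|\Delta w(0)|\le b_1$ implies $|\Delta w(T)|\le1/4$. We claim that there is a $q$ such that, on every $(q,r)$-regular path with $q\sqrt n\le r\le n/q$,
\[
|Z(0)|\le r\quad\text{implies}\quad|Z(nT)|\le r/2 .
\]
If not, take one violating path for each $q$. This sequence satisfies the hypotheses of Lemma \ref{l:path} with $z=1$, $\kappa=0$, $\xi=0$ and $f_k(x)=\gamma_kx$. Along a subsequence, $|Z(nT)|/r\to|\Delta w(T)|\le1/4$, a contradiction.

In the stationary network, $Z(0)$ and $Z(nT)$ have the same law. So the claim and Lemma \ref{l:reg} give
\[
\PP\big(r/2<|Z^n(\infty)|\le r\big)=\PP(|Z(0)|\le r)-\PP(|Z(nT)|\le r/2)\le c(\sqrt n/r)^p .
\]
Put $\delta_0\equiv1/q$. For $x\ge q$, sum over the values $r=2^{-i}\delta_0n$, $i\ge0$, that exceed $x\sqrt n$. For $x<q$, enlarge $c$. \qed

\section{Proofs of the Main Results (Theorems \ref{t:crit}--\ref{t:fail})}\label{s:main}

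Throughout this section the networks are stationary.

\begin{proof}[\bf Proof of Theorem \ref{t:crit}]
{\bf Part (a):} Let $\mathcal E_t\equiv\{|Z(nt)|\le\delta_0n\}$. By Proposition \ref{p:gap}, the variables $\psi(Z(0)/\sqrt n)\one_{\mathcal E_0}$ are uniformly integrable. Pass to a subsequence along which $\PP(\mathcal E_0)$ converges. If the limit is zero, both terms in (a) vanish.

Otherwise, $Z(0)/\sqrt n$ is tight under $\PP(\cdot\mid\mathcal E_0)$. By Lemma \ref{l:reg}, Proposition \ref{p:process}(b) applies under this measure. Let $\Delta W$ be a limit point. For $t>0$, tightness at time $t$ gives $\PP(\mathcal E_0\setminus\mathcal E_t)\to0$. By stationarity, $\PP(\mathcal E_t\setminus\mathcal E_0)$ is the same number. Hence, given $\mathcal E_0$, the laws of $Z(nt)$ and $Z(0)$ differ by $o(1)$ in total variation. So the law of $W(t)$ does not depend on $t>0$, and it must be that of $W(\infty)$. It follows that $Z(0)/\sqrt n\Ra\Delta W(\infty)$ given $\mathcal E_0$, and uniform integrability yields (a).

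{\bf Part (b):} If $\Pab\to0$, then \eqref{compare} gives $\PP(\mathcal E_0)\to1$, and (a) applies. Conversely, the convergence implies $|Z^n(\infty)|/n\Ra0$. By Lemma \ref{l:big}(a), the means also tend to zero, and \eqref{compare} gives $\Pab\to0$.
\end{proof}

For Theorem \ref{t:conv} we need to know that populations of order $n$ drain. In case (iii), let $\wh G_k(t)$ be $G_k(t)$ minus $\gamma/n$ times the integral over $[0,t]$ of the number of class $k$ customers whose service has not begun. This is a martingale.

\begin{lemma}\label{l:drain}\textsc{(Draining)}
Under the hypotheses of Theorem \ref{t:conv}, \As3 and \As4 hold. For all $L,\delta>0$ there are $T$ and $q$ such that $|Z(nT)|\le\delta n$ on every $(q,n)$-regular path with $n\ge q$ and $|Z(0)|\le Ln$. In case (iii) we also require of the path that $\|\wh G\|_{qn}\le n/q$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{t:conv}]
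By Lemma \ref{l:big}(a), $\PP(|Z(0)|>2L_0n)\le cn^{-p/2}$. In case (iii), Burkholder's inequality and $|G|\le|Z(0)|+|E|$ give $\E\|\wh G\|_{qn}^p\le c_qn^{p/2}$. So Lemmas \ref{l:reg} and \ref{l:drain} show that $\PP(|Z^n(\infty)|>\delta n)\le c_\delta n^{-p/2}$ for every $\delta>0$. Combine this with Proposition \ref{p:gap} when $x\sqrt n\le2L_0n$, and use Lemma \ref{l:big}(a) for larger $x$. The result is
\begin{equation}\label{tail}
\PP\big(|Z^n(\infty)|>x\sqrt n\big)\le cx^{-p},\qquad x\ge1 .
\end{equation}
Together with Theorem \ref{t:crit}(a), this proves the first statement of (a), and (b).

For (c), fix a small $\epsilon>0$. Apply the last assertion of Lemma \ref{l:path} and argue by contradiction, as for Proposition \ref{p:gap}. This gives a $q$ such that, for large $n$, on $(q,n/q)$-regular paths with $|Z(0)|\le n/q$, all initial customers leave their classes by time $\epsilon n/2$. A customer who waits longer than $\epsilon n$ spends at least $\epsilon n/2$ time units with more than $\epsilon n/2$ still to wait. By Little's law, \eqref{tail} and Lemma \ref{l:reg},
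\[
\frac{\epsilon n}2\,\bar F_k(\epsilon)\,\nu^n_k(\epsilon,\infty]\le\E\big[|Z(0)|;|Z(0)|>n/q\big]+\frac nq\,c_q\Big(\frac q{\sqrt n}\Big)^p=O(1).
\]
Hence $a^n_k=\int_{[0,\epsilon]}F_k\,d\nu^n_k+O(1/n)$ and $\E Z^n_k(\infty)=n\int_{[0,\epsilon]}F^I_k\,d\nu^n_k+O(1)$. Since $F_k(x)/F^I_k(x)\to\gamma_k$ as $x\to0$, part (c) follows from (b).

Finally consider FIFO. The offered waiting time $V_j(0)$ is the time needed to clear the customers present at station $j$. By \eqref{tail} and Lemma \ref{l:path}, applied with $r=\sqrt n$ as in the proof of Proposition \ref{p:process}(b), $V_j(0)/\sqrt n$ is tight. Over a time of order $\sqrt n$, the mean number of abandonments is $O(1)$ by (c), and the oscillation of $\wh S$ is $o(\sqrt n)$ in probability. Server $j$ is busy until time $V_j(0)$. Thus $V_j(0)=(CMZ(0))_j+o(\sqrt n)$ in probability, and $CM\Delta=I$ completes the proof of (a).
\end{proof}

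\noindent{\bf The Network of Theorem \ref{t:fail}.}
Number the stations modulo $3$, and fix a small $\eta\in(0,1/11)$. For each $j$ there are two routes, and each visit on a route is a class of its own.
\begin{itemize}
\item The \emph{main route} has arrival rate $1-n^{-1/2}$. It visits station $j$ four times, then $j+1$ four times, then $j+2$ four times.
\item The \emph{side route} has arrival rate $\eta(1-n^{-1/2})$. It visits station $j$ once and then $j-1$ ten times.
\end{itemize}
Arrivals are Poisson, and services are exponential with mean $m\equiv1/(12+11\eta)$. Let $\mathcal I$ consist of the first classes of the three side routes. For a small $\delta>0$, to be chosen last, define
\[
-\log\bar F_k(x)\equiv\delta x+(x-\delta)^++\one_{\{k\in\mathcal I\}}\,\frac2\eta\,(x-\delta^2)^+ .
\]
The network is of Kelly type, and $\gamma_k=\delta$ for all $k$. So \As1--\As5 hold, with \As4 given by Remark \ref{r:A4}.

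We observe this network at the scale $r\equiv\delta n$. As $\delta\to0$,
\[
\frac nrF_k\Big(\frac{rx}n\Big)=\frac{F_k(\delta x)}\delta\to f_k(x)\equiv(x-1)^++\one_{\{k\in\mathcal I\}}\frac{2x}\eta .
\]
Let $\Pi$ be the cyclic shift, $\Pi e_j=e_{j+1}$. The entry $(H\Delta)_{ij}/m$ counts the pairs formed by a visit to $j$ and an equal or later visit to $i$ on one route, weighted by the limiting rate of the route. The main routes contribute $30I+32\Pi+16\Pi^2$, and the side routes contribute $\eta(56I+10\Pi^2)$. Thus $H\Delta=2m\mathsf A$, where
\[
\mathsf A=\begin{pmatrix}15&8&16\\16&15&8\\8&16&15\end{pmatrix}+\eta\,(28I+5\Pi^2).
\]
The column of $H$ for the class in $\mathcal I$ at station $j$ is $m(e_j+10e_{j-1})$. So, for Lipschitz $\zeta$, the equation in Lemma \ref{l:path} becomes
\begin{equation}\label{ode}
\mathsf A\big(\dot w+(w-e)^+\big)=-(I+10\Pi^2)\,w+\frac{\dot\zeta+\dot y}{2m}.
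\end{equation}
In words, abandonment at station $j$ relieves station $j-1$, which then passes its backlog on to station $j$. The backlog grows in the transfer and keeps circling, until the term $(w-e)^+$ stops the growth. To make this precise, define two subsets of $\R^3_+$:
\[
\mathcal A\equiv\{\min\nolimits_jw_j=0,\ 1\le|w|\le4\},\qquad \mathcal O\equiv\{\min\nolimits_jw_j\le\tfrac1{100},\ \tfrac12\le|w|\le5\}.
\]
The set $\mathcal O$ is a compact neighborhood of $\mathcal A$ in $\R^3_+$.

\begin{lemma}\label{l:spiral}\textsc{(Outward Spiral)}
One can fix $\eta>0$ so that the following hold.
\begin{enumerate}
\item[(a)] There is a $T>0$ such that every solution of \eqref{ode} with $\zeta=0$ and $w(0)\in\mathcal O$ lies in $\mathcal A$ for all $t\ge T$.
\item[(b)] For each small $\beta>0$ there is a $T_\beta$ such that every solution with $\zeta(t)=(t\wedge\beta)e_3$ and $w(0)=0$ lies in $\mathcal A$ for all $t\ge T_\beta$.
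\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{t:fail}]
By lack of memory, we may drop the residual interarrival and service times from the state and treat them as the first terms of their sequences. Then $\chi^n=0$. Let
\[
\Omega_t\equiv\{CMZ(ns)/r\in\mathcal O\ \text{ for all }s\in[t,t+1]\}.
\]
We show that entering $\mathcal O$ from a small state is exponentially more likely than leaving it.

\emph{Step 1: leaving.} There is a $q$ such that $\Omega_0$ implies $\Omega_T$ on every $(q,r)$-regular path with $\delta\le1/q$ and $r\ge q\sqrt n$. Otherwise, take a violating path for each $q$. Along this sequence $\delta\to0$, and Lemma \ref{l:path} yields a solution of \eqref{ode} with $\zeta=0$. It lies in $\mathcal O$ on $(0,1]$, hence also at time $0$. By Lemma \ref{l:spiral}(a) it lies in $\mathcal A$ on $[T,T+1]$. So $\Omega_T$ holds eventually along the subsequence, a contradiction.

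By \eqref{noise} below, for large $n$ a path can be irregular only if one of finitely many centered random walks exceeds $r/(cq)$ in modulus within $cqn$ steps. The steps are exponential or bounded. Bernstein's maximal inequality gives
\begin{equation}\label{leave}
\PP(\Omega_0\setminus\Omega_T)\le ce^{-c_1\delta^2n}
\end{equation}
for each $\delta\le1/q$ and all large $n$. Here $c_1>0$ depends on $q$ but not on $\delta$.

\emph{Step 2: entering.} Fix $\beta$ as in Lemma \ref{l:spiral}(b), with $13\beta\le c_1/2$. Let $T'\ge T_\beta$ be a multiple of $T$. Let $\wt\PP$ be the law under which, for each class $k$ at station $3$, the first $\lfloor\lambda_k\beta n\rfloor$ service times have mean $(1+\delta)m$. Define $N^\circ$ from $N$ by replacing $\wh S_k$, for these classes, with
\[
\wh S_k+\delta m\,(D_k\wedge\lambda_k\beta n).
\]
Under $\wt\PP$, the process $N^\circ$ obeys the bound \eqref{noise}. So for fixed $q'$ and $\delta$, the path is $(q',r)$-regular in terms of $N^\circ$ with $\wt\PP$-probability tending to one, uniformly in the initial state.

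We claim that, for some $q'$, every such path with $\delta\le1/q'$, $r\ge q'\sqrt n$ and $|Z(0)|\le\delta r$ satisfies $\Omega_{T'}$. Otherwise, take a violating path for each $q'$. Along this sequence, for $k$ at station $3$,
\[
\wh S_k(nt)/r=-m\big((D_k(nt)/n)\wedge\lambda_k\beta\big)+o(1).
\]
In particular $\wh S=o(n)$, so $D(n\,\cdot)/n$ is asymptotically Lipschitz and (H2) holds along a subsequence. Lemma \ref{l:path} gives $D(nt)/n\to\lambda t$. Therefore $\zeta(t)=(t\wedge\beta)e_3$, and also $w(0)=0$. Lemma \ref{l:spiral}(b) now gives a contradiction as in Step 1.

Fix $\delta\le\min(1/q,1/q')$. For large $n$, the event $\Omega_{T'}$ has $\wt\PP$-probability at least $1/2$ from every state with $|Z(0)|\le\delta^2n$. From such a state, the relative entropy $\mathcal D$ of $\wt\PP$ with respect to $\PP$ is at most $13\beta n(\delta-\log(1+\delta))\le13\beta\delta^2n/2$. The entropy inequality $\wt\PP(\Omega)\log(1/\PP(\Omega))\le\mathcal D+\log2$ then gives
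\begin{equation}\label{enter}
\PP\big(\Omega_{T'}\cap\{|Z(0)|\le\delta^2n\}\big)\ge\tfrac14e^{-c_1\delta^2n/2}\,\PP(|Z(0)|\le\delta^2n).
\end{equation}

\emph{Step 3: balance.} The event $\{|Z(0)|\le\delta^2n\}$ is disjoint from $\Omega_0$, since $m\delta<1/2$. By stationarity, the left side of \eqref{enter} is at most
\[
\PP(\Omega_{T'}\setminus\Omega_0)=\PP(\Omega_0\setminus\Omega_{T'})\le(T'/T)\,\PP(\Omega_0\setminus\Omega_T).
\]
With \eqref{leave}, this gives $\PP(|Z^n(\infty)|\le\delta^2n)\le ce^{-c_1\delta^2n/2}$. The statement about $\Pab$ follows from \eqref{compare}.
\end{proof}

\section{Proofs of Lemmas \ref{l:reg}--\ref{l:spiral}}\label{s:lemmas}

\begin{proof}[\bf Proof of Lemma \ref{l:reg}]
Consider the sequences $u_k$, $v_k$, $\phi_k$ and $\one_{\{d_k\le rx_i/n\}}$, $i\le q$. Let $S^*$ be the largest modulus of a centered partial sum of at most $c_0qn$ terms of one of them. If $c_0$ is large and $S^*\le n$, then fewer than $c_0qn$ terms of each sequence are used by time $qn$. Comparing each counting process with its partial sums then gives
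\begin{equation}\label{noise}
\|N\|_{qn}+\max_{k,\,i\le q}\|\Psi_k(\cdot,rx_i/n)\|_{qn}\le c\big(1+S^*+\chi^n(qn)\big).
\end{equation}
The Doob and Marcinkiewicz--Zygmund inequalities give $\E(S^*)^p\le c_qn^{p/2}$.

It remains to bound $\chi^n$. Let $B^x_k(t)$ be the effort given to class $k$ in $[0,t]$ while its remaining requirement exceeds $x$. The initial service contributes at most the minimum of $t$ and its length. A later service contributes at most $(m^n_kv_k(i)-x)^+$. By Wald's identity and the elementary renewal theorem, for any initial law,
\begin{equation}\label{wald}
\limsup_{t\to\infty}\E B^x_k(t)/t\le\E(v_k-x/m^n_k)^+ .
\end{equation}
In stationarity the ratio on the left does not depend on $t$. If the initial service receives more than $2x$ units of effort by time $qn$, then $B_k^x(qn)\ge x$. This has probability at most $cqnx^{-p}\,\E[v_k^p;v_k>x/c]$. Interarrival times are treated in the same way. Take $x=r/(cq)$ for the first assertion, using $n\le n^{p/2}$, and take $x=\epsilon\sqrt n$ for the second.
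\end{proof}

The proof of Lemma \ref{l:path} uses two facts about short time windows.

\begin{lemma}\label{l:window}
Assume \As2 and \As3. There is a constant $b$ with the following property. Take a sequence of paths with $n\to\infty$, times $s$ and lengths $\ell\to\infty$. Suppose $|Z(s)|\le\ell$, and $\Osc(N,[s,s+L\ell])=o(\ell)$ for every $L$.
\begin{enumerate}
\item[(a)] Suppose $G(s+L\ell)-G(s)=o(\ell)$ for every $L$. Then, along a subsequence, $Z(s+\ell\,\cdot)/\ell$ and the correspondingly scaled increments of $A,D,B,Y$ converge u.o.c.\ to a fluid solution.
\item[(b)] Suppose instead that, for every $L$, only $o(\ell)$ entrances in $(s,s+L\ell]$ have patience time at most $L\ell$. Then, eventually, every customer present at time $s$ has left its class by time $s+b\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The process $B$ is Lipschitz. The other increments are linear functions of time and of the increments of $B$, up to $o(\ell)$. So limits exist and satisfy \eqref{fluid}. A population that is positive in the limit at time $t$ is positive near $t$ before the limit. This gives the conditions on $\bar Y$ and the SBP and HLPPS equations.

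For FIFO, let $t'\equiv t+\bar W_j(t)$ and $\varepsilon_k\equiv\bar D_k(t')-\bar Z_k(0)-\bar A_k(t)$ for $k\in j$. Since $\bar W_j$ decreases at rate at most one, server $j$ does not idle on $[t,t']$. Thus $\sum_{k\in j}m_k\varepsilon_k=0$. Suppose some $\varepsilon_k>0$. Then, before the limit, a customer who entered after $t$ is served by $t'$, so all who entered the station by $t$ have left. Abandonment is negligible, so $\varepsilon_l\ge0$ for all $l\in j$, a contradiction. Hence all $\varepsilon_k$ vanish.

(b) Suppose no $b$ works. For each integer $b$ we can then choose a path, $s$ and $\ell\ge1$, with $n\ge b$, such that some customer present at $s$ is still in its class at $s+b\ell$. We can also arrange that, on $[s,s+b^2\ell]$, the oscillation of $N$ is at most $\ell$ and at most $\ell$ entrances have patience time at most $b^2\ell$. At most $2\ell$ customers abandon in this interval. Let $b\to\infty$ and apply (a) with length $b\ell$. The limit has $\bar Z(0)=0$, so $\bar Z\equiv0$ by \eqref{attract}, and $\bar D(1)=\lambda>0$. Thus $D_k(s+b\ell)-D_k(s)>\ell\ge Z_k(s)$ for all $k$ and some large $b$. Each class is served in order of entrance, so this is a contradiction.
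\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l:path}]
Fix $T$. By (H2) and $r/n\to0$, the oscillation of $N$ on windows of length $O(r)$ starting in $[0,nT]$ is $o(r)$, uniformly. Also $A_k(t)-A_k(s)\le c(t-s)+c\Osc(N,[s,t])$. For rational $x$ and $s\le t\le n(T+1)$, (H3) shows that the number of class $k$ entrances in $(s,t]$ with patience time at most $xr$ is
\begin{equation}\label{count}
F_k(rx/n)\big(A_k(t)-A_k(s)\big)+o(r)\ \le\ c_x\frac rn(t-s)+o(r).
\end{equation}
Lemma \ref{l:window} allows any sequence of starting times, so its conclusions below are uniform in the starting time.

\emph{Step 1: the initial period.} By \eqref{count} and Lemma \ref{l:window}(b), the initial customers have left their classes by time $s_1\equiv bzr$. Up to that time, $|Z|\le|Z(0)|+|E|\le(2+|\alpha|b)zr$ eventually. A customer who abandons in $(s_1,Lr]$ entered its class after time $0$ and has patience time at most $Lr$. There are $o(r)$ such customers. Put $b_1\equiv b+2b_0(2+|\alpha|b)$. Lemma \ref{l:window}(a) and \eqref{attract} give $\|Z\|_{Lr}\le b_1zr$ eventually, for each $L$. So we can choose times $s_2=nt_n$ with $s_2/r\to\infty$, $t_n\to0$ and $\|Z\|_{s_2}\le b_1zr$.

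\emph{Step 2: state space collapse.} Fix $\Lambda>b_1z$ and let $\sigma\equiv nT\wedge\inf\{t:|Z(t)|>\Lambda r\}$. Then $\|Z\|_\sigma\le(\Lambda+1)r$ eventually. By Lemma \ref{l:window}(b), there is a rational $x_*$ such that no customer who enters a class by time $\sigma$ stays in it longer than $x_*r$. By \eqref{count},
\begin{equation}\label{Glip}
|G(t)-G(s)|\le c_\Lambda\frac rn(t-s)+o(r),\qquad s_1\le s\le t\le\sigma .
\end{equation}
Let $s\in[s_1,\sigma]$. A customer who abandons in $(s,s+Lr]$ entered after $(s-x_*r)^+$ and has patience time at most $\max(x_*,L)r$. Again there are $o(r)$ of them, so Lemma \ref{l:window}(a) applies at $s$. Given $t\in[s_2,\sigma]$, use it at $s=t-Lr$, apply \eqref{attract}, and let $L\to\infty$. With $W^n\equiv CMZ$, we get
\begin{equation}\label{ssc}
\sup_{s_2\le t\le\sigma}|Z(t)-\Delta W^n(t)|=o(r).
\end{equation}

\emph{Step 3: compactness.} By \eqref{ssc}, $H^nZ=R^{-1}W^n+o(r)$ on $[s_2,\sigma]$. On this interval \eqref{work} becomes
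\[
W^n(t)=W^n(s_2)+R\Big[(\rho^n-e)s+\xi^n(s)-H^nG(s)+Y(s)\Big]_{s=s_2}^{s=t}+o(r),
\]
and $Y_j$ increases only when $W^n_j=0$. Scale time by $n$ and space by $r$. By (H2), \eqref{Glip} and the oscillation inequality, $W^n$ and the increments of $G$ and $Y$ are asymptotically equicontinuous. Along a subsequence, $\sigma/n\to\bar\sigma$ and these processes converge uniformly to continuous limits $w$, $\bar G$ and $y$ on $[0,\bar\sigma]$. The limits satisfy $w=w(0)+R(\zeta-H\bar G+y)$ and $|\Delta w(0)|\le b_1z$, and $y_j$ increases only when $w_j=0$.

\emph{Step 4: the abandonment rate.} By \eqref{flow}, both $D(nt)/n$ and $A(nt)/n$ tend to $\lambda t$ on $[0,\bar\sigma]$. Also, for fixed $x$ and locally uniformly in $t\in(0,\bar\sigma)$,
\begin{equation}\label{local}
D(nt+xr)-D(nt)=\lambda xr+o(r),\qquad G(nt+xr)-G(nt)=o(r).
\end{equation}
Take $[t_1,t_2]\subset(0,\bar\sigma)$ and rationals $x^\pm>0$ with $x^-<(\Delta w(t))_k/\lambda_k<x^+$ on $[t_1,t_2]$. A customer who enters class $k$ at such a time $nt$ has $(\Delta w(t))_kr+o(r)$ customers of its class ahead of it. By \eqref{local}, some of them are still there $x^-r$ time units later, and the customer itself has left $x^+r$ time units later. So it abandons if its patience time is at most $x^-r$, and it does not if its patience time exceeds $x^+r$. Counting abandonments by entrance time changes the count by $o(r)$. Hence \eqref{count} gives
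\[
\lambda_kf_k(x^-)(t_2-t_1)\le\bar G_k(t_2)-\bar G_k(t_1)\le\lambda_kf_k(x^+)(t_2-t_1).
\]
If no $x^->0$ is available, use the lower bound $0$. Refining the intervals shows that $\bar G(t)=\int_0^tg(w(s))ds$.

\emph{Step 5: removing the stopping time.} Now $w$ solves \eqref{RE} on $[0,\bar\sigma]$. By \eqref{gron}, $|\Delta w|$ is bounded there by a constant that does not depend on $\Lambda$. Take $\Lambda$ larger than that constant. Then $|Z(\sigma)|<\Lambda r$ eventually, so $\sigma=nT$. A diagonal argument in $T$ finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l:big}]
Let $t_i$ be the time of the $i$-th entrance into class $k$.

(a) Apart from initial customers who are still waiting, whose number tends to zero almost surely,
\[
Z_k(t)\le1+\sum_{i:\,t_i\le t}\one_{\{nd_k(i)>t-t_i\}} .
\]
The time $t_i$ does not depend on $d_k(i),d_k(i+1),\dots$. So the sum equals $X\equiv\sum_{i:\,t_i\le t}\bar F_k((t-t_i)/n)$ plus a martingale in $i$. This martingale has increments bounded by one and predictable variation at most $X$.

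The number of entrances in an interval of length $n$ is at most $2K$ plus a sum of at most $2K$ renewal counts over time $n$. By Chernoff's bound, its excess over $c_2n$ has bounded $L^p$ norm, for a suitable $c_2$. Cut $[0,t]$ into such intervals, going backward from $t$. Since $L_k\equiv c_2\sum_{i\ge0}\bar F_k(i)$ is finite, $(X-L_kn)^+$ has bounded $L^p$ norm. By the Burkholder--Rosenthal inequality, the martingale has $L^p$ norm at most $c\sqrt n$. Sum over $k$ and let $t\to\infty$.

(b) Let $\omega_i$ be the time that the $i$-th entrant would wait if $d_k(i)$ alone were replaced by $\infty$. The pair $(t_i,\omega_i)$ is independent of $d_k(i)$. The two evolutions agree until this customer abandons. So it abandons exactly when $nd_k(i)\le\omega_i$, and it waits $\min(\omega_i,nd_k(i))$. Define
\[
\nu^n_k(\cdot)\equiv\sum_i\PP(t_i\le1,\ \omega_i/n\in\cdot).
\]
The two rates follow by conditioning on $(t_i,\omega_i)$. By Little's law, the mean number of class $k$ customers whose service has not begun is $n\int F^I_kd\nu^n_k$. At most one class $k$ customer has begun service.
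\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l:drain}]
Take any sequence of paths as in the statement with $q\to\infty$, and scale time and space by $n$. Along a subsequence, $A,D,B,Y$ converge u.o.c. The limits are Lipschitz with a fixed constant and satisfy the first three equations of \eqref{fluid}. We keep the same letters for them. It suffices to find a $T$, depending only on $L$ and $\delta$, such that $\limsup|Z(nT)|/n<\delta$ along a further subsequence.

\emph{Case (iii), SBP and HLPPS.} Here $Z$ converges too, and $\dot Z=\dot A-\dot D-\gamma Z$. The conditions on idling and on the discipline hold as in Lemma \ref{l:window}(a). Put
\begin{equation}\label{change}
s(t)\equiv(e^{\gamma t}-1)/\gamma,\qquad \bar X(s(t))\equiv\int_0^te^{\gamma u}dX(u)\quad\text{for }X=A,D,B,Y,
\end{equation}
and $\bar Z(s(t))\equiv e^{\gamma t}Z(t)$. This change preserves all rates and all ratios of populations, and it yields a fluid solution without abandonment. By \eqref{attract}, $|Z(t)|\le b_0Le^{-\gamma t}$. For all three disciplines, \As4 holds by Remark \ref{r:A4}.

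\emph{The FIFO equations.} Let $V_j(t)$ be the offered waiting time at station $j$ and $\tau_j(t)\equiv t+V_j(t)$. Let $U_k(t)$ count the class $k$ customers, present initially or entering by time $t$, who do not abandon that class. Server $j$ is busy on $[t,\tau_j(t))$, and $D_k(\tau_j(t))=U_k(t)$ for $k\in j$. By regularity, $V_j\le c|Z|+o(n)$, and then $V_j=\sum_{k\in j}m^n_k(U_k-D_k)+o(n)$. The increments of $U_k$ are bounded by those of $A_k$. So $U$ and $V$ also have Lipschitz limits, with $|V(0)|\le cL$.

An entrant is served exactly when its patience time exceeds the offered waiting time that it finds. Bound that time between rationals on short intervals, as in Step 4 above, and use the continuity of $F_k$. In the limit, $Y_j$ is constant on $[t,\tau_j(t)]$, and for $k\in j$,
\begin{equation}\label{fifo}
D_k(\tau_j(t))=U_k(t),\qquad \dot U_k=\bar F_k(V_j)\dot A_k,\qquad V_j=\sum_{k\in j}m_k(U_k-D_k).
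\end{equation}
In particular,
\begin{equation}\label{Vdot}
\dot V_j=\sum_{k\in j}m_k\bar F_k(V_j)\dot A_k-1\quad\text{on }\{V_j>0\}.
\end{equation}
It suffices to show that $V(t)\to0$, uniformly over these limits. Indeed, if $|V(T-2\epsilon)|\le\epsilon$, then every customer present at time $nT$ entered its class after $n(T-2\epsilon)$, and so $\limsup|Z(nT)|/n\le c\epsilon$.

\emph{Case (iii), FIFO.} Use \eqref{change}, now with $\bar Z_k(s(t))\equiv\int_t^{\tau_j(t)}e^{\gamma u}dD_k(u)$. By \eqref{fifo}, $e^{\gamma\tau_j}dU_k=e^{\gamma t}dA_k$. Hence
\[
\bar D_k(s(\tau_j(t)))=\bar Z_k(0)+\bar A_k(s(t)),\qquad \bar W_j(s(t))=s(\tau_j(t))-s(t)\ge e^{\gamma t}V_j(t).
\]
So we again have a fluid solution, and $|\bar Z(0)|$ is bounded in terms of $L$. By \eqref{attract}, $V\to0$ uniformly.

\emph{Case (ii).} We use induction on $j$. Suppose $\dot A_k(t)\to\lambda_k$ uniformly for $k\in j$, as is trivially true for $j=1$. Then \eqref{Vdot} reads $\dot V_j=-\sum_{k\in j}m_k\lambda_kF_k(V_j)+o(1)$ on $\{V_j>0\}$. Since $F_k>0$ on $(0,\infty)$, we get $V_j\to0$ and $\dot\tau_j\to1$. By \eqref{fifo}, $\dot D_k\to\lambda_k$, all uniformly. This gives the hypothesis at station $j+1$.

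Fluid solutions satisfy \eqref{fifo} with $F_k=0$ and $V=\bar W$. For them the same induction shows that, after a bounded time, $\bar W_j$ is constant and $\bar Z_k=\lambda_k\bar W_j$. The matrices $H\Delta$ and $R$ are lower triangular with unit diagonal, so \As3 holds. The matrix $RH\Gamma\Delta$ is lower triangular with positive diagonal entries $\bar\gamma_j$. A solution in \As4 thus has $\dot w_j=-\bar\gamma_jw_j+\dot y_j+\varepsilon_j$, where $\varepsilon_j$ is linear in the $w_i$ and $\dot y_i$ with $i<j$. If $\varepsilon_j\to0$, then $w_j\to0$ and $\dot y_j\le|\varepsilon_j|\to0$. Induction gives \As4.

\emph{Case (i).} Write $m_j$ and $F_j$ for the common values at station $j$. We have $H\Delta=\diag(m_j)\,CQ\diag(\lambda)C'$. For $x=(I-P)z\ne0$,
\[
2x'Q\diag(\lambda)x=\sum_{k,l}\lambda_kP_{kl}(z_k-z_l)^2+\sum_k\Big(\alpha_k+\lambda_k\big(1-\sum\nolimits_lP_{kl}\big)\Big)z_k^2>0 .
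\]
So $H\Delta$, and hence its inverse $R$, has positive principal minors. Remark \ref{r:A4} gives \As4.

Let $\varphi(x)\equiv x\log x-x+1\ge0$. Following \cite{B96}, define
\[
\mathcal H_j(t)\equiv\int_t^{\tau_j(t)}\sum_{k\in j}\lambda_k\varphi(\dot D_k(s)/\lambda_k)\,ds,\qquad \varrho_j\equiv m_j\sum_{k\in j}\dot A_k .
\]
On $\{V_j>0\}$ we have $\dot\tau_j=\bar F_j(V_j)\varrho_j$. Where this is positive, \eqref{fifo} gives $\dot D_k(\tau_j)=\dot A_k/\varrho_j$. The survival probability cancels because it is common to the station. Using $m_j\sum_{k\in j}\lambda_k=1$, we obtain on $\{V_j>0\}$ that
\[
\dot{\mathcal H}_j=\bar F_j(V_j)\Big[\sum_{k\in j}\lambda_k\varphi(\dot A_k/\lambda_k)-\frac{\varphi(\varrho_j)}{m_j}\Big]-\sum_{k\in j}\lambda_k\varphi(\dot D_k/\lambda_k).
\]
The bracket is nonnegative by Jensen's inequality, so replacing $\bar F_j(V_j)$ by one gives an upper bound. On $\{V_j=0\}$ we have $\dot{\mathcal H}_j=0$ and $\dot D_k=\dot U_k=\dot A_k$.

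Next, $\dot A=\alpha+P'\dot D$ and $\lambda=\alpha+P'\lambda$. Convexity gives $\lambda_k\varphi(\dot A_k/\lambda_k)\le\sum_lP_{lk}\lambda_l\varphi(\dot D_l/\lambda_l)$. Sum over all classes. Since the $\varrho_j$ are bounded, there is an $\epsilon_0>0$ with
\[
\sum_j\dot{\mathcal H}_j\le-\sum_j\one_{\{V_j>0\}}\frac{\varphi(\varrho_j)}{m_j}\le-\epsilon_0\sum_j\one_{\{V_j>0\}}(\varrho_j-1)^2 .
\]
By \eqref{Vdot}, $2F_j(V_j)\dot V_j\le(\varrho_j-1)^2-F_j(V_j)^2$ on $\{V_j>0\}$. Therefore
\[
\mathcal L\equiv\sum_j\Big(\mathcal H_j+2\epsilon_0\int_0^{V_j}F_j(x)\,dx\Big)\qquad\text{satisfies}\qquad\dot{\mathcal L}\le-\epsilon_0\sum_jF_j(V_j)^2 .
\]
Since $\mathcal L\le c|V|$ and $F_j>0$ on $(0,\infty)$, $\mathcal L$ tends to zero uniformly. Since $\mathcal H_j\ge0$, so does $V$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l:spiral}]
Solutions are locally Lipschitz, by the oscillation inequality. Put $\mathsf v\equiv\dot w+(w-e)^+$. Almost everywhere, $\mathsf v_j=0$ if $w_j=0$, and $\dot y_j=0$ if $w_j>0$. So $\mathsf v$ is determined by the rows of \eqref{ode} in which $w_j>0$. We solve these rows for $\eta=0$. For small $\eta$, all coefficients change by $O(\eta)$.

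(a) If all coordinates are positive, we use $\mathsf A^{-1}=(97I-176\Pi+136\Pi^2)/2223$ and find
\begin{equation}\label{interior}
2223\,\mathsf v_j=1663\,w_j-1184\,w_{j-1}-1106\,w_{j+1},\qquad e'\mathsf v=-\tfrac{11}{39}|w| .
\end{equation}
If only $w_2$ vanishes, then $15\mathsf v_1+16\mathsf v_3=-w_1$ and $8\mathsf v_1+15\mathsf v_3=-10w_1-w_3$. Hence
\[
97\mathsf v_1=145w_1+16w_3,\qquad97\mathsf v_3=-142w_1-15w_3,\qquad e'\mathsf v=\frac{3w_1+w_3}{97}.
\]
If only $w_3$ is positive, then $\mathsf v_3=-w_3/15$, and the first row gives $\dot y_1<0$. This is impossible, so such times form a null set. The other faces and axes follow by cyclic symmetry.

For small $\eta$, we conclude that $-|w|\le e'\mathsf v\le|w|/25$ always, and that $e'\mathsf v\ge|w|/100$ on the boundary of the orthant. Now $\frac d{dt}|w|=e'\mathsf v-|(w-e)^+|$. Therefore:
\begin{itemize}
\item $\frac d{dt}|w|\ge-2|w|$ always;
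\item $\frac d{dt}|w|\le-|w|/5$ when $|w|\ge4$;
\item $\frac d{dt}|w|\ge|w|/100$ when $w$ is on the boundary and $|w|\le1$.
\end{itemize}
Let $\mu\equiv\min_jw_j$. By \eqref{interior}, a smallest coordinate has $2223\,\mathsf v_j\le2769\mu-1106|w|$ when $\eta=0$. So, for small $\eta$, $\dot\mu\le-|w|/6$ whenever $0<\mu\le|w|/4$. Hence a nonzero solution that reaches the boundary stays on it. A solution that starts in $\mathcal O$ has $|w|\ge3/10$ on $[0,1/4]$, so it reaches the boundary by time $1/5$. The last two bullets then bring it into $\mathcal A$ in bounded time and keep it there.

(b) On $[0,\beta]$ we have $|w|\le c\beta$ by \eqref{gron}. For small $\beta$, \eqref{ode} reads
\[
\mathsf A\dot w=\vartheta(e_3+\dot y)+O(\beta),\qquad\vartheta\equiv1/(2m)\in[6,7].
\]
If $w_3=0$, then $\dot w=O(\beta)$ and the third row gives $\dot y_3<0$. So $w_3>0$ almost everywhere. The following values hold up to $O(\beta+\eta)$. When $w_1>0$, $\dot w_1$ equals $-176\vartheta/2223$ if $w_2>0$, and $-16\vartheta/97$ if $w_2=0$. Both are negative, so $w_1\equiv0$. When $w_2>0$ we then have $\dot w_2=-8\vartheta/97$, so $w_2\equiv0$. Finally $\dot w_3=\vartheta/15$. Thus $w(\beta)$ is on the boundary, with $\beta/3\le|w(\beta)|\le1$. After time $\beta$ the analysis of (a) applies, and we may take $T_\beta=\beta+100\log(3/\beta)$.
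\end{proof}

\section*{Appendix: Proofs of Proposition \ref{p:process} and Theorem \ref{t:exist}}

\begin{proof}[\bf Proof of Proposition \ref{p:process}]
(a) For $\Gamma=0$, the process is a semimartingale reflecting Brownian motion. Since $R$ is completely-$\mathcal S$ and $\Sigma$ is positive definite, it exists, is unique in law, and spends zero time on the boundary \cite{TW}. As in \cite{Kat}, we add or remove the linear drift by Girsanov's theorem. By \eqref{gron}, the drift grows at most linearly in $\|\xi\|_t$. So the density is a martingale by Bene\v s's argument \cite[Corollary 3.5.16]{KS}. This gives existence and uniqueness in law. With the compactness noted after \eqref{gron}, it also gives the Markov and Feller properties.

From an interior point, the reflecting Brownian motion agrees with a Brownian motion until it hits the boundary. Hence its transition laws, and those of $W$, charge every subset of $\R^J_+$ of positive Lebesgue measure.

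Under \As4, use \eqref{expo} to choose $T$ with $|w(T)|\le|w(0)|/4$ when $\zeta=0$. By compactness and homogeneity, there is an $\epsilon>0$ such that $|w(T)|\le|w(0)|/2$ whenever $\|\zeta\|_T\le\epsilon|w(0)|$. With \eqref{gron}, every solution satisfies $|w(T)|\le|w(0)|/2+c\|\zeta\|_T$. So the moments of $W(t)$ are bounded in $t$. The $T$-skeleton is Feller, irreducible and aperiodic, and satisfies a geometric drift condition. It is therefore ergodic from every starting point \cite[Chapters 6 and 15]{MT}, and (a) follows.

(b) Up to $O(1+\chi^n)$, each coordinate of $N$ is bounded between two neighboring centered partial sums, with indices $E_k$ or $D_k$ up to a bounded shift. These indices, divided by $n$, are asymptotically Lipschitz. By Donsker's theorem, $N(n\,\cdot)/\sqrt n$ is tight with continuous limits. A sum of $O(n)$ centered indicators $\one_{\{d_k(i)\le x/\sqrt n\}}$ has variance $O(\sqrt n)$. So $\Psi_k(n\,\cdot,x/\sqrt n)/\sqrt n\Ra0$ by Kolmogorov's inequality.

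By the Skorokhod representation theorem, along a subsequence the hypotheses of Lemma \ref{l:path} hold almost surely, with $r=\sqrt n$, $f_k(x)=\gamma_kx$ and a random $z$. The lemma applies to every further subsequence. This gives the asserted tightness and $D(nt)/n\Ra\lambda t$. By a random time change, $\xi^n(n\,\cdot)/\sqrt n$ converges to a Brownian motion $\xi$ with covariance $\Sigma$. Applying the lemma along a jointly convergent subsequence shows that each limit is $\Delta W$, where $W$ solves \eqref{RE} with $g(w)=\Gamma\Delta w$ and $\zeta(t)=\theta t+\xi(t)$.

Up to $o(\sqrt n)$ in probability, the increments of $\xi^n$ after time $nt$ are sums of deterministic numbers of primitives that are unused at time $nt$. So $\xi(t+\cdot)-\xi(t)$ is independent of $(W,\xi)$ on $[0,t]$, and $W$ is an ROU process. If $Z^n(0)=0$, let $z\to0$ in Lemma \ref{l:path}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:exist}]
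Fix $n$. Let $\mathcal K_a$ be the set of states in which $|Z|$ and all residual interarrival and service times are at most $a$. Start in $\mathcal K_a$, and take a large integer $t_a$. By \As5, with probability bounded below, the second arrival of each stream falls in $(t_a,t_a+1]$, with a joint density bounded below. Given this, at most $a+K$ customers are involved up to time $t_a$. The services begun by that time have total mean length at most $c(a+K)$. Some server works whenever the network is nonempty. So, for $t_a$ large, the network is empty at $t_a$ with conditional probability at least $1/2$. Thus every $\mathcal K_a$ is a small set for the unit skeleton. The minorizing measures are multiples of one measure, so the skeleton is irreducible.

Fix an initial state. Let $\mu$ be a limit point of the time-averaged laws of $|Z|$ and the residual times, with $\infty$ added to each coordinate. Under $\mu$, $|Z|$ is finite by the proof of Lemma \ref{l:big}(a). The residual interarrival times are finite by the analogue of \eqref{wald}.

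Suppose a residual service time is infinite with positive $\mu$-probability. Then there are $a,\epsilon>0$ such that, for every $x$, the following states have upper time frequency at least $\epsilon$: some residual service times exceed $x$, and all other coordinates are below $a$. From such a state, use the gap in arrivals constructed above. With probability bounded below independently of $x$, a unit of effort goes, within time $t_a$, to services whose remaining requirement exceeds $x-t_a$. This contradicts \eqref{wald} for large $x$.

So some $\mathcal K_a$ has positive upper time frequency. In an irreducible chain without an invariant probability, the probability of being in a given small set tends to zero \cite[Section 18.2]{MT}. Hence the skeleton has an invariant probability, which is unique by irreducibility. Its image under any time shift is also invariant for the skeleton, so it is stationary for the process.
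\end{proof}

\end{document}
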